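\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{\bf Profile, sharp thickness and long-time growth of magnetic boundary layers in one-dimensional compressible magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the vanishing resistivity limit $\nu\to0$ for the one-dimensional viscous isentropic MHD equations, with the magnetic field prescribed at the walls. For arbitrary $H^1$ data, which may contain vacuum, we justify a nonlinear boundary-layer expansion in the maximum norm and obtain optimal convergence rates. When a layer is present, a function $\delta(\nu)\to0$ is a boundary-layer thickness if and only if $\delta(\nu)/\nu^{1/2}\to\infty$. For positive density we then follow the layer up to times $t=o(\nu^{-1/2})$ and show that its thickness is $O(\nu^{1/2}t)$. Both this linear growth and the time scale $\nu^{-1/2}$ are sharp.

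\section{Introduction}

The equations of compressible magnetohydrodynamics (MHD) describe a conducting gas which moves in a magnetic field. For an isentropic flow depending on one space variable, with density $\rho$, velocity $(u,0,0)$ and magnetic field $(0,0,b)$, they reduce to
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+\big(\rho u^2+P(\rho)+\frac12b^2\big)_x=\lambda u_{xx},\\
b_t+(ub)_x=\nu b_{xx}.
\end{cases}
\end{equation}
Here $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>1$, the viscosity $\lambda>0$ is fixed, and $\nu\ge0$ is the resistivity. On $\Omega=(0,1)$ we impose
\begin{equation}\label{ibc}
\begin{cases}
(\rho,\rho u,b)|_{t=0}=(\rho_0,\rho_0u_0,b_0),\qquad u|_{x=0,1}=0,\\
b(x_i,t)=b_i(t)\quad(i=1,2)\quad\text{if }\nu>0,
\end{cases}
\end{equation}
where $x_1=0$ and $x_2=1$. We always assume that $0\le\nu\le1/16$ and
\begin{equation}\label{H}
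\rho_0\ge0,\quad \rho_0,b_0\in H^1,\quad u_0\in H^1_0,\quad
b_i\in C^1\cap W^{1,\infty}([0,\infty)),\quad b_i(0)=b_0(x_i).
\end{equation}
A strong solution is a distributional solution such that, for every $T<\infty$,
\[
\rho\ge0,\qquad \rho,u,b\in L^\infty(0,T;H^1),\qquad u,\ \nu b\in L^2(0,T;H^2).
\]
It is denoted by $(\rho^\nu,u^\nu,b^\nu)$. We write $Q_T=\Omega\times(0,T)$, and we define the total pressure and the effective viscous flux by
\[
\Pi=P(\rho)+\tfrac12b^2,\qquad F=\lambda u_x-\Pi .
\]

For $\nu=0$ the field is frozen into the fluid and its wall values cannot be prescribed. A boundary layer is therefore expected as $\nu\to0$. Following Frid and Shelukhin \cite{FS}, Jiang and Zhang \cite{JZ} measured it as follows. (They also take $\delta$ monotone, which plays no role here.)

\begin{defn}
Let $\Omega_\delta=(\delta,1-\delta)$. A function $\delta(\nu)\ge0$ tending to zero with $\nu$ is a magnetic boundary-layer thickness (MBL-thickness) on $[0,T]$ if
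\begin{gather}
\lim_{\nu\to0}\|(\rho^\nu-\rho^0,u^\nu-u^0,b^\nu-b^0)\|_{L^\infty(\Omega_{\delta(\nu)}\times(0,T))}=0,\label{in}\\
\liminf_{\nu\to0}\|(\rho^\nu-\rho^0,u^\nu-u^0,b^\nu-b^0)\|_{L^\infty(Q_T)}>0.\label{out}
\end{gather}
\end{defn}

For positive density, Jiang and Zhang proved global solvability and convergence in $L^2$ at the rate $\nu^{1/4}$. Their main theorem \cite[Theorem 1.3]{JZ} states that $\delta/\nu^{1/2}\to\infty$ is sufficient for an MBL-thickness when the initial state is the constant $(\bar\rho,0,0)$ and the boundary data are not zero. Zhang and Zhao \cite{ZZ} proved this sufficiency for the heat-conducting system with general $H^2$ data away from vacuum. Their error is $O((\nu^{1/2}/\delta)^{1/2})$ on $\Omega_\delta$, and $O(\nu^{1/8})$ for the velocity on $\Omega$. Li and Sun \cite{LS} showed that the non-resistive solution tends to a steady state as $t\to\infty$. The limit without boundaries is treated in \cite{LWY}, and layers caused by a vanishing shear viscosity in \cite{QYYZ,YZ}.

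The results of \cite{JZ,ZZ} bound the thickness from above on a fixed time interval. In this paper we determine the layer itself, prove the matching lower bound, and let the time interval grow. We start with the convergence rates.

\begin{thm}\label{T1}
Under \eqref{H}, the problem \eqref{mhd}, \eqref{ibc} has a unique global strong solution. For every $T<\infty$ there is a constant $C$, independent of $\nu$, such that
\begin{equation}\label{rate}
\|u^\nu-u^0\|_{L^\infty(Q_T)}+\|(\rho^\nu-\rho^0,b^\nu-b^0)\|_{L^\infty(0,T;L^1)}
+\|F^\nu-F^0\|_{L^2(0,T;L^\infty)}\le C\nu^{1/2}.
\end{equation}
\end{thm}

In particular $F$ has no layer. Freezing it at the wall $x_i$ leads to the following problem on the half-line $\xi>0$:
\begin{equation}\label{prof}
\begin{cases}
R_t+(UR)_\xi=0,\qquad B_t+(UB)_\xi=B_{\xi\xi},\\
\lambda U_\xi=F^0(x_i,t)+P(R)+\frac12B^2,\\
U(0,t)=0,\quad B(0,t)=b_i(t),\quad (R,B)|_{t=0}=(\rho_0,b_0)(x_i).
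\end{cases}
\end{equation}
We look for bounded continuous $R\ge0$ and $B$ with
\begin{equation}\label{class}
(1+\xi)(R_\xi,B_\xi)\in L^\infty(0,T;L^2(\mathbb R_+)),\qquad
(1+\xi)B_{\xi\xi}\in L^2(0,T;L^2(\mathbb R_+)).
\end{equation}

\begin{thm}\label{T2}
For $i=1,2$ and every $T<\infty$, the problem \eqref{prof} has a unique solution $(R_i,U_i,B_i)$ in this class. The functions
\[
\tilde R_i=R_i-\rho^0(x_i,t),\qquad \tilde B_i=B_i-b^0(x_i,t)
\]
are $O((1+\xi)^{-n})$ for every $n$, uniformly on $[0,T]$. If $\rho_0,b_0\in W^{1,p}$ with $2\le p\le\infty$, then, with $\xi_i=|x-x_i|/\nu^{1/2}$,
\begin{equation}\label{exp}
\Big\|(\rho^\nu-\rho^0,\,b^\nu-b^0)-\sum_{i=1}^2(\tilde R_i,\tilde B_i)(\xi_i,t)\Big\|_{L^\infty(Q_T)}
\le C\nu^{\frac12-\frac1{2p}}.
\end{equation}
\end{thm}

The case $p=2$ needs nothing beyond \eqref{H}. The next theorem characterizes all MBL-thicknesses.

\begin{thm}\label{T3}
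Assume \eqref{H} and fix $T<\infty$.

(i) If $b_i(t)=b^0(x_i,t)$ on $[0,T]$ for $i=1,2$, then the convergence is uniform on $Q_T$, and there is no layer.

(ii) Otherwise, a function $\delta(\nu)\to0$ is an MBL-thickness if and only if $\delta(\nu)/\nu^{1/2}\to\infty$. Moreover, as $\nu\to0$,
\begin{equation}\label{sharp}
\|u^\nu-u^0\|_{L^\infty(Q_T)}\asymp\nu^{1/2},\qquad
\|b^\nu-b^0\|_{L^\infty(0,T;L^r)}\asymp\nu^{1/(2r)}\quad(1\le r\le\infty).
\end{equation}
The rate $\nu^{1/2}$ in \eqref{exp} for $p=\infty$ cannot be improved, even for the data $(\bar\rho,0,0)$.
\end{thm}

Finally we let $T=T_\nu\to\infty$. Suppose that $\min\rho_0>0$. For $\pi>0$ let $J_\pi(y)>0$ be the solution of
\begin{equation}\label{steady}
P\big(\rho_0(y)/J\big)+\tfrac12\big(b_0(y)/J\big)^2=\pi .
\end{equation}
It decreases strictly from $\infty$ to $0$ as $\pi$ increases. Hence exactly one value $\pi=\Pi_\infty$ gives $\int_0^1J_\pi\,dy=1$. This is the total pressure of the steady state in \cite{LS}. For the data $(\bar\rho,0,0)$ it equals $P(\bar\rho)$.

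\begin{thm}\label{T4}
Assume \eqref{H} and $\min\rho_0>0$, and let $T_\nu\to\infty$ as $\nu\to0$. The constants $C_*,c_*>0$ below depend only on $\lambda,A,\gamma$ and the data.

(i) If $\delta(\nu)\to0$ and $\delta(\nu)\ge C_*\nu^{1/2}T_\nu$, then \eqref{in} holds with $T=T_\nu$.

(ii) Suppose that $\liminf_{t\to\infty}\frac12b_i(t)^2>\Pi_\infty$ for $i=1$ or $i=2$. If $\delta(\nu)\to0$ and \eqref{in} holds with $T=T_\nu$, then $\delta(\nu)\ge c_*\nu^{1/2}T_\nu$ for small $\nu$. For such data, an MBL-thickness on $[0,T_\nu]$ exists if and only if $T_\nu=o(\nu^{-1/2})$.
\end{thm}

The heat equation would suggest the thickness $(\nu t)^{1/2}$ and the time scale $\nu^{-1}$. Part (ii) shows that both are false for a strong wall field. We do not determine the exact growth law for weaker wall fields, and we do not treat heat conduction.

We close with a few comments on the proofs. Section 2 gives estimates up to time $\nu^{-1/2}$ which do not involve $\min\rho_0$. The use of $F$ and of a weighted $H^1$ norm comes from \cite{JZ}. Our weight depends on $\nu$ and has a uniformly integrable reciprocal, which makes $\nu b_{xx}$ of size $\nu^{1/2}$ in $L^1$. In Section 3 this gives Theorem \ref{T1}, through a comparison of the two fluxes in flow-map coordinates (for such coordinates with vacuum, see \cite{LL}). In Section 4 the expansion follows from the maximum principle, and the lower bound on $\delta$ from a Carleman estimate for \eqref{prof}. Section 5 proves Theorem \ref{T4} by barriers built along particle paths and by a bound from below on the magnetic flux which enters through the wall. We also borrow Hopf's boundary corrector, Hoff's time weights, the method of invariant rectangles, and the Modica--Mortola inequality.

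\section{Global estimates uniform in the resistivity}

Put $\ep=\nu^{1/2}$ and $d(x)=\min\{x,1-x\}$. We write $\|\cdot\|_p$ for the spatial $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. We also set
\begin{gather*}
\dot f=f_t+uf_x,\qquad L_\mu f=\dot f-\mu f_{xx},\qquad k(t)=1+\|u_x\|_\infty,\qquad g(t)=\|\rho^{1/2}\dot u\|,\\
\cE=\int_0^1\Big(\frac{\rho u^2+b^2}2+\frac{P}{\gamma-1}\Big)dx,\qquad \cD=\lambda\|u_x\|^2+\nu\|b_x\|^2.
\end{gather*}

If $\min\rho_0>0$ and $u_0\in H^2$ in addition to \eqref{H}, then \cite[Theorems 1.1 and 1.2(i)]{JZ} provide a global strong solution with positive density. For $\nu=0$ it also satisfies $u_t\in L^2(0,T;H^1)$. In this section we estimate these solutions. The constants $c,C$ do not depend on $\nu$, $\min\rho_0$ or $\|u_0\|_{H^2}$. Lemmas \ref{L21}--\ref{L23} apply to any strong solution with positive density. Energy identities for differentiated equations are justified in the usual way by regularization.

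The equations give $F_x=\rho\dot u$ and
\begin{equation}\label{Feq}
\dot F=\lambda(\dot u)_x+S-\nu bb_{xx},\qquad S=u_x(\gamma P+b^2-\lambda u_x).
\end{equation}
We shall often use the following maximum principle.

\medskip\noindent
{\bf (MP)} Let $\mu\ge0$ and $0\le f\in L^1(0,T)$. Suppose that $q\le M$ at $t=0$, and also at $x=0,1$ if $\mu>0$. If $L_\mu q\le f(t)$ a.e.\ on $\{q>M\}$, then $q\le M+\int_0^tf$.

\medskip\noindent
For $q$ with the regularity of a strong solution, this follows by testing with $(q-M-\int_0^tf)_+$ and using $k\in L^1(0,T)$.

The first two lemmas hold for $0\le t\le1/\ep$, that is, for all $t$ if $\nu=0$. Their proofs also work on any fixed $[0,T]$, with constants depending on $T$.

\begin{lem}\label{L21}
For $0\le s\le t\le1/\ep$,
\begin{equation}\label{energy}
\|\rho(t)\|_\infty+\cE(t)+\int_0^t\cD\le C,\qquad \cE(t)\le\cE(s)+C(\ep^{1/2}+\ep t).
\end{equation}
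\end{lem}

\begin{proof}
Let $a=\sum_ib_i(t)\big(1-|x-x_i|/(\kappa\ep)\big)_+$ with $0<\kappa<1$, and $a=0$ if $\nu=0$. Testing the momentum equation with $u$ and the induction equation with $b-a$ gives
\[
\frac d{dt}\Big(\cE-\int ab\Big)+\cD=\int(\nu a_xb_x-a_tb-uba_x)\,dx.
\]
On the support of $a$ we have $|u|\le(\kappa\ep)^{1/2}\|u_x\|$ and $|b|\le C+(\kappa\ep)^{1/2}\|b_x\|$. So the right side is at most $C\kappa\cD+C_\kappa(\ep^{1/2}\cD^{1/2}+\ep)$. For a small fixed $\kappa$ this is at most $\frac12\cD+C\ep$. Since $|\int ab|\le C\ep^{1/2}\|b\|$, the claims on $\cE$ and $\cD$ follow.

Next let $\Psi$ be the primitive in $x$ of $\rho u$ with mean zero. The momentum equation and Jensen's inequality give
\begin{equation}\label{Psi}
\dot\Psi=F+m,\qquad |\Psi|\le C\|\rho^{1/2}u\|\le C,\qquad
m_0\le m(t):=\int_0^1(\Pi+\rho u^2)\,dx\le C,
\end{equation}
where $m_0=P(\int\rho_0)$. The function $\sigma=\rho e^{\Psi/\lambda}$ satisfies $\lambda\dot\sigma=\sigma(m-\Pi)\le\sigma(C-c\sigma^\gamma)$. Hence it is bounded.
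\end{proof}

\begin{lem}\label{L22}
For $0\le t\le1/\ep$,
\begin{equation}\label{unif}
\|b\|_\infty+\|F\|+\cD+\int_0^tg^2\le C,\qquad \|F_x\|\le Cg,\qquad k^4\le C(1+g^2).
\end{equation}
\end{lem}

\begin{proof}
The bound $\|F_x\|\le Cg$ follows from Lemma \ref{L21}. Let $M\ge1$ bound $|b_0|,|b_1|,|b_2|$, and define $z(t)$ by
\[
\lambda z'=2\|F\|_\infty^2+\tfrac12(M^4-z^2),\qquad z(0)=M^2.
\]
Then $z\ge M^2$ and $\lambda(\sqrt z)'\ge\sqrt z\,(\|F\|_\infty-z/2)$. Since $\lambda L_\nu b=-b(F+\Pi)$, the functions $q=\pm b-\sqrt z$ satisfy $\lambda L_\nu q\le\|F\|_\infty q$ on $\{q>0\}$. By (MP) and Gronwall's inequality, $b^2\le z$.

Set $Y=\|F\|^2+\nu\|b_x\|^2+z$. Since $\|b^2\|^2\le Cz$, we have $\cD\le CY$ and $Y\le C(\cD+z)$. Testing \eqref{Feq} with $F$ gives
\begin{align*}
\frac12\frac d{dt}\|F\|^2+\lambda g^2
&=\int Fu_x\Big((\gamma-1)P+\frac{b^2-F}2\Big)-\nu\int Fbb_{xx}\\
&\le C\|F\|_\infty^2+C\cD Y+\tfrac14\nu^2\|b_{xx}\|^2.
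\end{align*}
Testing the induction equation with $-\nu b_{xx}$ gives
\[
\frac\nu2\frac d{dt}\|b_x\|^2+\nu^2\|b_{xx}\|^2=\nu\int u_x\big(bb_{xx}-\tfrac12b_x^2\big)+\nu b_tb_x\Big|_0^1.
\]
Here $-\lambda u_x\le\|F\|_\infty$ and $\nu\|b_x\|_\infty\le C\ep^{1/2}(\ep\|b_x\|+\nu\|b_{xx}\|)$. Therefore
\begin{equation}\label{bx}
\frac\nu2\frac d{dt}\|b_x\|^2+\frac{\nu^2}2\|b_{xx}\|^2\le C(z+\|F\|_\infty)\cD+C\ep.
\end{equation}
We add these inequalities to the equation for $z$, and use $\|F\|_\infty^2\le\eta g^2+C_\eta Y$ with a small $\eta$. The result is $Y'+cz^2\le C(1+\cD)Y$. Since $1\le Y\le C(\cD+z)$, this implies $Y'+Y\le C\cD Y+C$. By \eqref{energy}, $Y\le C$. Consequently $k^2\le C(1+\|F\|_\infty^2)\le C(1+g)$.

Finally, as in \cite{JZ}, testing the momentum equation with $\dot u$ gives
\[
\frac d{dt}\int\Big(\frac\lambda2u_x^2-\Pi u_x\Big)+g^2
=\int\Big((\gamma P+b^2)u_x^2-\frac\lambda2u_x^3-\nu bb_{xx}u_x\Big).
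\]
After adding \eqref{bx} and absorbing $\nu^2\|b_{xx}\|^2$, the right side is at most $C(1+g)\cD+C\ep\le\frac12g^2+C\cD+C\ep$. Integration in time finishes the proof.
\end{proof}

From here to the end of Section 4, $T$ is fixed and constants may depend on it. By \eqref{unif}, $k$ is bounded in $L^4(0,T)$.

\begin{lem}\label{L23}
Let $\nu>0$ and $w=\min\{1,\ep+d^2/\ep\}$. Then
\begin{equation}\label{wt}
\sup_{t\le T}\int w(\rho_x^2+b_x^2)\,dx+\nu\iint_{Q_T}wb_{xx}^2\le C,\qquad
\int_0^T\|\nu b_{xx}\|_1^2\,dt\le C\nu.
\end{equation}
\end{lem}

\begin{proof}
Let $N=\int w(\rho_x^2+b_x^2)$. Differentiating the first and third equations of \eqref{mhd}, we find
\begin{align*}
\frac12N'+\nu\int wb_{xx}^2={}&\frac12\int(uw'-3wu_x)(\rho_x^2+b_x^2)-\int wu_{xx}(\rho\rho_x+bb_x)\\
&-\nu\int w'b_xb_{xx}+wb_x(b_t+u_xb)\Big|_0^1.
\end{align*}
For the integrals we use $(\ep+d)|w'|\le3w$, $|u|\le kd$ and $|u_{xx}|\le C(|F_x|+|\rho_x|+|b_x|)$. The boundary term is at most $Ck\ep\sum_i|b_x(x_i)|$. Sobolev's inequality on an interval of length $\ep$, together with $w\ge\ep$, gives $\ep^2b_x(x_i)^2\le CN+C\nu\int wb_{xx}^2$. Hence
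\begin{equation}\label{wt2}
N'+\nu\int wb_{xx}^2\le CkN+C(k^2+\|F_x\|^2),
\end{equation}
which yields the first estimate. The second follows by the Cauchy--Schwarz inequality, because $\int_0^1w^{-1}dx\le C$.
\end{proof}

Let $X(y,t)$ be the flow of $u$, with $X(y,0)=y$, and put $J=X_y$ and $h=Jb$. We keep the same letters for functions composed with $X$. On $[0,T]$ we have $c\le J\le C$. In the variables $(y,t)$,
\begin{equation}\label{lag}
\begin{gathered}
\rho=\rho_0/J,\qquad \lambda J_t=\lambda u_y=J(F+\Pi),\qquad h_t=\nu Jb_{xx},\\
JF_t-\lambda(F_y/\rho_0)_y=JS-bh_t.
\end{gathered}
\end{equation}
The last equation carries the homogeneous Neumann condition in the weak sense.

\begin{lem}\label{L24}
Let $\nu=0$ and $\rho_0,b_0\in W^{1,p}$ with $2\le p\le\infty$. Then
\begin{equation}\label{lim}
\sup_{t\le T}\big(\|(\rho_x,b_x)\|_p+tk\big)+\int_0^T\big(t^2\|\dot F\|_\infty^2+t^{1/2}\|F_x\|_\infty^2\big)dt\le C.
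\end{equation}
\end{lem}

\begin{proof}
Let $G=\dot F$. We have $\int F_y^2/\rho_0\,dy=g^2$ and $\|S\|\le Ck$. Testing the last equation of \eqref{lag} with $tG$ therefore gives
\[
\sup_{t\le T}tg^2+\int_0^Tt\|G\|^2\le C.
\]
In particular $tk\le C$, and $\int_0^Tt\|(\dot u)_x\|^2\le C$ by \eqref{Feq}.

From $\lambda u_x=F+\Pi$ and $|\dot\Pi|\le C|u_x|$ we get $\|(JS)_t\|\le C(k^2+k\|G\|)$ in the variables $(y,t)$. Differentiating the same equation in $t$ and testing with $G$, we obtain
\[
\frac d{dt}\int JG^2dy+c\|G_y\|^2\le Ck\|G\|^2+Ck^3.
\]
Multiplication by $t^2$ and Gronwall's inequality bound $\int t^2\|G_y\|^2$, and hence $\int t^2\|G\|_\infty^2$.

Integrating the equations for $\rho_x,b_x$ along particle paths gives
\[
\|(\rho_x,b_x)(t)\|_p\le C+C\int_0^t\big(k\|(\rho_x,b_x)\|_p+\|F_x\|_p\big).
\]
This settles the case $p=2$. Since $F_x=\rho\dot u$ and $\dot u$ vanishes at the walls, it follows that
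\[
\|F_x\|_\infty^2\le2\|F_x\|\,\|(\rho\dot u)_x\|\le Cg\|(\dot u)_x\|.
\]
Thus $\int t^{1/2}\|F_x\|_\infty^2\le C$. In particular $\int\|F_x\|_\infty\le C$, which settles every $p$.
\end{proof}

\section{The vanishing resistivity limit}

We now compare the two solutions on the same particle. Write $[f]=f^\nu\circ X^\nu-f^0\circ X^0$ and $[X]=X^\nu-X^0$. In this section and the next, $k=k^\nu+k^0$.

\begin{lem}\label{L31}
The solutions considered in Section 2 satisfy \eqref{rate}.
\end{lem}

\begin{proof}
Let $M(t)=\ep+\sup_{s\le t}\|[F](s)\|$. By \eqref{wt} and \eqref{lag}, $\|[h]\|_1\le C\ep$. The quantities $\rho,b,P,\Pi$ are Lipschitz functions of $(J,h)$ on the relevant range. Hence the identity
\[
\lambda[J]_t=J^\nu[F]+[J]F^0+[J\Pi]
\]
gives $\|[J]_t\|_1\le Ck^0\|[J]\|_1+CM$. Using Gronwall's inequality and then $tk^0\le C$, we get
\begin{equation}\label{dJ}
\|[X]\|_\infty\le\|[J]\|_1\le CtM,\qquad \|[u]\|_\infty\le\|[J]_t\|_1\le CM.
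\end{equation}

The difference of the fluxes vanishes at $t=0$ and solves the Neumann problem
\[
J^\nu[F]_t-\lambda([F]_y/\rho_0)_y=-[J]\dot F^0+[JS]-b^\nu h^\nu_t.
\]
Since $JS$ is quadratic in $F$, we have $|[JS]|\le Ck|[F]|+Ck^2(|[J]|+|[h]|)$. Testing with $[F]$ gives
\[
\frac d{dt}\int J^\nu[F]^2+c\|[F]_y\|^2
\le CkM^2+C\|[F]\|_\infty\Big((k^2+t\|\dot F^0\|_\infty)M+\|\nu b^\nu_{xx}\|_1\Big).
\]
Now $\|[F]\|_\infty\le M+\|[F]_y\|$, and $k^2+t\|\dot F^0\|_\infty$ is bounded in $L^2(0,T)$. By \eqref{wt} and the inequalities of Young and Gronwall,
\[
M(T)^2+\int_0^T\|[F]\|_\infty^2\le C\ep^2.
\]

It remains to return to the variable $x$. By \eqref{dJ},
\[
\|f^\nu-f^0\|_\infty\le\|[f]\|_\infty+C\ep t\|f^0_x\|_\infty,\qquad
\|f^\nu-f^0\|_1\le C\|[f]\|_1+C\ep\|f_x^0\|_1.
\]
For the second inequality, note that every convex combination of $X^\nu$ and $X^0$ has derivative at least $c$. We apply the first inequality to $u$ and $F$, apply the second to $\rho$ and $b$, and use \eqref{lim}.
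\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Replace $\rho_0$ by $\rho_0+1/n$, and approximate $u_0$ in $H_0^1$ by $H^2$ functions. For fixed $\nu$, Section 2 bounds the resulting solutions in the class of strong solutions. The time derivatives of $\rho$, $\rho u$ and $b$ are then bounded in $L^2(Q_T)$. Along a subsequence these three functions converge uniformly and $u$ converges weakly. The limit is a strong solution. By lower semicontinuity it satisfies \eqref{rate}, \eqref{wt}, the bounds on $\rho$, $b$ and $\|k\|_{L^4(0,T)}$, and the bounds on $\rho_x,b_x,F_x$ in \eqref{lim}.

For uniqueness, take two strong solutions with the same $\nu$ and the same data. Each satisfies
\[
J_t=u_y,\qquad(\rho_0u)_t=(\lambda u_y/J-\Pi)_y,\qquad Jb_t+u_yb=\nu(b_y/J)_y.
\]
Let brackets now denote their differences. Test the difference equations with $[J],[u],[b]$, and absorb the terms containing $[u]_y$ and $[b]_y$ into the dissipation. For $Z=\int([J]^2+\rho_0[u]^2+J[b]^2)\,dy$ this gives
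\[
Z'\le C_\nu\sum\big(1+\|u_x\|_\infty^2+\nu\|b\|_{H^2}^2\big)Z,
\]
where the sum is over the two solutions. The coefficient is integrable in time, so $Z=0$. Hence $[J]=[b]=0$ and $[u]_y=[J]_t=0$.
\end{proof}

\section{The profile and the thickness of magnetic boundary layers}

The reflection $(x,u)\mapsto(1-x,-u)$ exchanges the two walls. We may therefore take $i=1$ in statements about a single profile, and we then drop the index. Put
\begin{equation}\label{V}
\tilde P=P(R)-P(\rho^0(0,t)),\qquad
V=U_\xi-u_x^0(0,t)=\lambda^{-1}\big(\tilde P+b^0(0,t)\tilde B+\tfrac12\tilde B^2\big).
\end{equation}

\begin{lem}\label{L41}
The problem \eqref{prof} has a solution in the class \eqref{class}. Every such solution satisfies, for all $n$,
\begin{equation}\label{decay}
|(\tilde R,\tilde P,\tilde B,V)|\le C_n(1+\xi)^{-n},\qquad
\int_0^Tt^{-1/2}\|(1+\xi)^n(R_\xi,B_\xi)\|_\infty^2\,dt\le C_n.
\end{equation}
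\end{lem}

\begin{proof}
The functions $(\rho^\nu,u^\nu/\ep,b^\nu)(\ep\xi,t)$ solve the equations in \eqref{prof} with $F^\nu(\ep\xi,t)$ in place of $F^0(0,t)$. After rescaling, \eqref{wt} bounds their norms \eqref{class} on the interval $\ep(1+\xi^2)\le1$. Their first and third components are bounded, and have time derivatives bounded in $L^2$ on bounded sets. So these components converge locally uniformly along a subsequence. By \eqref{rate}, $F^\nu(\ep\xi,t)\to F^0(0,t)$ in $L^2(0,T;L^\infty_{\rm loc})$. The second component and its $\xi$-derivative therefore converge in this space too. The limit is the required solution.

Now take any solution in the class. Then $|U_\xi|\le Ck^0$ and $|U|\le Ck^0\xi$. The weight $w=\min\{1+\xi,L\}^{2n}$, $L\ge1$, satisfies $w\ge1$ and $(1+\xi)|w'|\le2nw$. The derivation of \eqref{wt2} thus applies on the half-line, with $\ep=1$ and $F_x=0$. There is no contribution from infinity, by \eqref{class}. Since the initial data are constant, letting $L\to\infty$ gives
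\[
\|(1+\xi)^n(R_\xi,B_\xi)(t)\|^2+\int_0^t\|(1+\xi)^nB_{\xi\xi}\|^2\le C_n\int_0^t(k^0)^2\le C_nt^{1/2}.
\]
Hence $\|(1+\xi)^nB_\xi\|_\infty^2\le C_nt^{1/4}(1+\|(1+\xi)^nB_{\xi\xi}\|)$, which proves the claim for $B_\xi$. Along characteristics $1+\xi$ changes by a bounded factor, and
\[
|(\partial_t+U\partial_\xi)R_\xi|\le Ck^0|R_\xi|+C|B_\xi|.
\]
So $(1+\xi)^nR_\xi$ is bounded.

It follows that $(R,B)$ tends to a limit as $\xi\to\infty$, faster than any power. Average the equations over $(L,L+1)$ and let $L\to\infty$. The limit solves the ordinary differential system
\[
\lambda(R,B)'=-(R,B)\big(F^0(0,t)+P(R)+\tfrac12B^2\big).
\]
The trace $(\rho^0,b^0)(0,t)$ solves the same system with the same data, because the wall is a particle path. The two coincide, and \eqref{decay} follows.
\end{proof}

Since $b^0$ need not have two derivatives, we shall mollify it. Extend $f$ evenly and $u$ oddly across the walls, and let $f_\ep=f*\eta_\ep$ be a standard mollification in $x$ at scale $\ep$. Put $\alpha=1-1/p$. For $0\le\mu\le\ep^2$,
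\begin{equation}\label{moll}
\begin{gathered}
\|f_\ep-f\|_\infty+\ep\|\partial_xf_\ep\|_\infty+\ep^2\|\partial_x^2f_\ep\|_\infty\le C\ep^\alpha\|f_x\|_p,\\
\|L_\mu f_\ep-\dot f\|_\infty\le C\ep^\alpha\big(k\|f_x\|_p+\|(\dot f)_x\|_p\big).
\end{gathered}
\end{equation}
The first line is H\"older's inequality. The second follows from the first and the identity
\[
L_0f_\ep-(\dot f)_\ep=\int\eta_\ep(x-x')\big(u(x)-u(x')\big)f_x(x')\,dx'.
\]

\begin{lem}\label{L42}
The expansion \eqref{exp} holds for any two solutions of \eqref{prof}, $i=1,2$, in the class \eqref{class}.
\end{lem}

\begin{proof}
We treat $P$ as a third unknown, so that all nonlinear terms become polynomial. Each $q\in\{\rho,P,b\}$ satisfies $L_\mu q^\nu=-\kappa q^\nu u_x^\nu$, with $(\kappa,\mu)=(1,0)$, $(\gamma,0)$ and $(1,\nu)$, respectively. Here $L_\mu$ is formed with $u^\nu$. Let $\tilde Q_i$ be the corresponding one of $\tilde R_i,\tilde P_i,\tilde B_i$, evaluated at $\xi_i$. Define
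\begin{gather*}
e_q=q^\nu-q^0_\ep-\tilde Q_1-\tilde Q_2,\qquad E(t)=\ep^\alpha+\sum_q\|e_q\|_\infty,\\
\Gamma=k+\|F_x^0\|_\infty+\ep^{-1}\|F^\nu-F^0\|_\infty,\qquad
H=1+\sum_i\|(1+\xi)^2(R_{i\xi},B_{i\xi})\|_\infty.
\end{gather*}
By \eqref{rate} and \eqref{lim}, $\int t^{1/2}\Gamma^2\le C$ and $\|u^0_{xx}\|_p\le C\Gamma$. Together with \eqref{decay}, this gives $\int_0^T\Gamma H\le C$.

We use two consequences of \eqref{decay}. First, a product of layer functions from opposite walls is $O(\ep)$. Second, a coefficient $f(x)$ of a layer function at $x_i$ may be replaced by $f(x_i)$ with an error $O(\ep^\alpha\|f_x\|_p)$. Indeed, $|f(x)-f(x_i)|\le(\ep\xi_i)^\alpha\|f_x\|_p$. Applying these two rules to $\lambda u_x=F+P+b^2/2$ and using \eqref{V}, we get
\begin{equation}\label{ux}
u_x^\nu=u_x^0+V_1+V_2+O(\Gamma E).
\end{equation}
Applying them again, we get
\begin{equation}\label{prod}
q^\nu u_x^\nu=q^0u_x^0+Z_1+Z_2+O(\Gamma E),\qquad Z_i=q^0(x_i,t)V_i+\tilde Q_iu_x^0(x_i,t)+\tilde Q_iV_i.
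\end{equation}
By \eqref{decay}, $\int_0^x|V_2|\,dx'\le C\ep x$. So integrating \eqref{ux} over $(0,x)$ yields
\begin{equation}\label{uU}
|u^\nu/\ep-U_1(\xi_1,t)|\le C(1+\xi_1)^2\,\Gamma E.
\end{equation}
The profile equations now give
\[
L_\mu\tilde Q_1=-\kappa Z_1+(u^\nu/\ep-U_1)\tilde Q_{1\xi}=-\kappa Z_1+O(\Gamma HE),
\]
and likewise at the other wall. Next we apply \eqref{moll} with the velocity $u^0$. Since $|u^\nu-u^0|\le C\ep$ and $|\partial_xq_\ep^0|\le C\ep^{\alpha-1}$, we obtain
\[
L_\mu q_\ep^0=-\kappa q^0u_x^0+O(\Gamma\ep^\alpha).
\]
Combining the last two relations with \eqref{prod}, we arrive at $|L_\mu e_q|\le C\Gamma HE$. The initial values of all $e_q$, and the wall values of $e_b$, are $O(\ep^\alpha)$. Hence (MP) gives $E(t)\le C\ep^\alpha+C\int_0^t\Gamma HE$, and so $E\le C\ep^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Only uniqueness remains. By Lemma \ref{L42}, every profile at $x_1$ equals $\lim_{\nu\to0}(\rho^\nu,b^\nu)(\ep\xi,t)$. The same argument applies at $x_2$.
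\end{proof}

To bound the thickness from below, we must exclude profiles of compact support.

\begin{lem}\label{L43}
If $\tilde R=\tilde B=0$ on $[L,\infty)\times[0,T]$ for some $L$, then $\tilde R$ and $\tilde B$ vanish identically.
\end{lem}

\begin{proof}
We first remove the coefficient $u_x^0(0,t)$, which may be unbounded. Put
\[
j=\exp\int_0^tu_x^0(0,\cdot),\quad z=\frac\xi j,\quad s=\int_0^tj^{-2}\in[0,s_*],\quad
(r,v)=j(\tilde R,\tilde B),\quad W=j\int_0^\xi V.
\]
Then $W|_{z=0}=0$ and $|W_z|\le C_0$. By \eqref{prof} and \eqref{V},
\begin{equation}\label{ucp}
|r_s+Wr_z|+|v_s+Wv_z-v_{zz}|\le C(|r|+|v|).
\end{equation}
Moreover $r$ and $v$ vanish for $s=0$, and for $z\ge L'$ with some $L'>0$.

Fix $K\ge2C_0+1$, and set $\phi=z^2e^{-Ks}$ and $\sigma=L'^2e^{-Ks_*}$. Consider functions $f$ which vanish at $s=0,s_*$ and outside $\sqrt\sigma\le z\le L'$. On this strip $\phi$, $\phi_z$ and $\phi_{zz}$ are bounded below by a positive constant, and $\phi_s+W\phi_z\le-\phi$. Integrating $e^{2\tau\phi}f(f_s+Wf_z)$ by parts, we find for large $\tau$
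\begin{equation}\label{C1}
\tau^2\iint e^{2\tau\phi}f^2\le C\iint e^{2\tau\phi}(f_s+Wf_z)^2.
\end{equation}
With $G=e^{\tau\phi}f$ we have $e^{\tau\phi}(f_s-f_{zz})=G_1+G_2$, where
\[
G_1=-G_{zz}-(\tau^2\phi_z^2+\tau\phi_s)G,\qquad G_2=G_s+2\tau\phi_zG_z+\tau\phi_{zz}G.
\]
Integration by parts gives
\[
2\iint G_1G_2=\iint4\tau\phi_{zz}G_z^2+\big(4\tau^3\phi_z^2\phi_{zz}+4\tau^2\phi_z\phi_{zs}+\tau\phi_{ss}\big)G^2.
\]
Hence, for large $\tau$,
\begin{equation}\label{C2}
\iint e^{2\tau\phi}(\tau^3f^2+\tau f_z^2)\le C\iint e^{2\tau\phi}(f_s-f_{zz})^2.
\end{equation}

Let $\chi$ be a smooth function of $\phi$, equal to $0$ for $\phi\le\sigma$ and to $1$ for $\phi\ge2\sigma$. By the choice of $\sigma$, we may apply \eqref{C1} to $\chi r$ and \eqref{C2} to $\chi v$. The lower-order terms in \eqref{ucp} are absorbed for large $\tau$. The terms with derivatives of $\chi$ are supported in $\{\phi\le2\sigma\}$. Thus
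\[
\iint e^{2\tau\phi}\chi^2(r^2+v^2)\le Ce^{4\tau\sigma}.
\]
Letting $\tau\to\infty$ shows that $r=v=0$ wherever $z^2>2L'^2e^{-K(s_*-s)}$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (i), $(R,B)=(\rho^0,b^0)(x_i,t)$ solves \eqref{prof}. So the layer terms vanish, and the claim follows from \eqref{rate} and \eqref{exp}.

In case (ii) we may suppose that $\tilde B_1(0,\cdot)\not\equiv0$. Then \eqref{out} is clear. If $\delta/\ep\to\infty$, then \eqref{in} follows from \eqref{rate}, \eqref{exp} and \eqref{decay}. Conversely, suppose that \eqref{in} holds and that $\delta/\ep\le L$ along a sequence. Evaluating \eqref{exp} at $x=\ep\xi$ gives $\tilde R_1=\tilde B_1=0$ for $\xi>L$. This contradicts Lemma \ref{L43}.

The upper bounds in \eqref{sharp} follow from \eqref{rate} and interpolation. By \eqref{exp}, at some fixed time $|b^\nu-b^0|\ge c$ on an interval of length $c\ep$. This gives the lower bound for $b$. By \eqref{uU}, for each $\xi$,
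\[
\ep^{-1}(u^\nu-u^0)(\ep\xi,\cdot)\to\int_0^\xi V_1\,d\xi'\quad\text{in }L^1(0,T).
\]
So the lower bound for $u$ holds unless $V_1\equiv0$. In that case $\tilde R_1$ solves a homogeneous transport equation with zero data, and hence vanishes. Then \eqref{V} gives $B_1^2=b^0(0,t)^2$. Continuity and decay in $\xi$ force $\tilde B_1\equiv0$, a contradiction.

Finally, take the data $(\bar\rho,0,0)$ with $\bar\rho>0$. Then
\[
\lambda(R_t+UR_\xi)=-R\big(P(R)-P(\bar\rho)+\tfrac12B^2\big),
\]
so $\tilde R_i\le0$, and $\tilde R_1\not\equiv0$ because $B_1\not\equiv0$. Since $\int_0^1(\rho^\nu-\bar\rho)\,dx=0$, the density remainder in \eqref{exp} has mean at least $c\ep$ at some time.
\end{proof}

\section{The growth of magnetic boundary layers in time}

In this section $\min\rho_0>0$ and $t\le1/\ep$. Constants may depend on $\min\rho_0$, but not on $t$ or $\nu$. We drop the superscript $\nu$. By Lemmas \ref{L21} and \ref{L22},
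\begin{equation}\label{long}
J=\rho_0/\rho\ge c,\qquad m_0>0,\qquad \int_0^tg^2\le C,\qquad\int_0^tk^2\le C(1+t).
\end{equation}
No upper bound for $J$ is available near the walls. Put $\hat J=Je^{-\Psi/\lambda}$. Since $\rho$ and $b$ are bounded, $J\Pi\le C(1+|h|)$. So \eqref{Psi} gives, in the variables $(y,t)$,
\begin{equation}\label{Jhat}
\lambda\hat J_t=(\Pi-m)\hat J\le-m_0\hat J+C(1+|h|).
\end{equation}
Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We first bound the volume occupied by the particles which start near a wall.

\begin{lem}\label{L51}
We have $X(y,t)+1-X(1-y,t)\le C\big(y+\ep(1+t)\big)$.
\end{lem}

\begin{proof}
Let $\phi=\chi(x/\ep)\chi((X(y,t)-x)/\ep)$. Then $|\dot\phi|+\nu|\phi_{xx}|\le Ck$, and the left side is supported in a set of length at most $2\ep$. Kato's inequality $|b|_t+(u|b|)_x\le\nu|b|_{xx}$ gives $\frac d{dt}\int\phi|b|\le C\ep k$. Therefore
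\[
\int_0^y|h|\,dy'=\int_0^{X(y,t)}|b|\,dx\le C\big(y+\ep(1+t)\big).
\]
Integrating \eqref{Jhat} over $(0,y)$ now bounds $X(y,t)=\int_0^yJ$. The other wall is symmetric.
\end{proof}

In the next two lemmas $T_\nu\to\infty$ and $\ep T_\nu\to0$. The main step is to show that the field stays frozen into the remaining particles.

\begin{lem}\label{L52}
There is a constant $C_1$ with the following property. Let $\ell=C_1\ep T_\nu$ and $I_\nu=[\ell,1-\ell]$. Then $h-b_0\to0$ uniformly on $I_\nu\times[0,T_\nu]$, and $J\le C$ there for small $\nu$.
\end{lem}

\begin{proof}
The bound on $J$ follows from the first claim and \eqref{Jhat}. By compactness, it suffices to take $y_\nu\in I_\nu$ with $y_\nu\to y_*$, and to prove that $h(y_\nu,t)\to b_0(y_*)$ uniformly on $[0,T_\nu]$. By the symmetry $b\mapsto-b$, we may assume $b_0(y_*)\ge0$.

\emph{Step 1: barriers.} Fix a small $\eta>0$, and let $e(t)\ge0$ satisfy $\int_0^{T_\nu}e\le1$. Along the particle paths of $u$, solve
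\begin{gather*}
\dot\varrho=-\varrho(\omega\pm e),\qquad\dot\beta=-\beta(\omega\mp e),\qquad
\lambda\omega=F+P(\varrho)+\tfrac12\beta^2,\\
(\varrho,\beta)|_{t=0}=(\varrho_*,\beta_*):=(\rho_0(y_*)\mp\eta,\ b_0(y_*)\pm\eta).
\end{gather*}
The lower signs are used only if $b_0(y_*)>0$, and then $\eta<b_0(y_*)$. The ratio
\[
\beta/\varrho=\theta(t)=(\beta_*/\varrho_*)\exp\Big(\pm2\int_0^te\Big)
\]
does not depend on $y$. By \eqref{Psi}, the function $\sigma=\log\varrho+\Psi/\lambda\pm\int_0^te$ satisfies $\lambda\dot\sigma=m-P(\varrho)-\frac12\theta^2\varrho^2$. Since $m_0\le m\le C$, it follows that
\[
c\le\varrho\le C,\qquad c\beta_*\le\beta\le C.
\]
Here and below, $c$ and $C$ do not depend on $\eta$, $y_*$ or $e$. Moreover,
\[
\lambda(\log\varrho)_{yt}=-F_y-(\gamma P(\varrho)+\beta^2)(\log\varrho)_y,\qquad F_y=\rho_0\dot u.
\]
Since $J\ge c$, we deduce that
\[
\|\varrho_x\|+\|\beta_x\|\le Cg_1,\qquad g_1(t)=\int_0^t\exp(-c(t-s))\,g(s)\,ds,\qquad g_1+\int_0^tg_1^2\le C.
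\]
Consequently $\|(\dot\beta)_x\|\le C(g+kg_1+e)$.

We choose $e=K\ep^{1/2}(g+kg_1)$, with a constant $K$ fixed in Step 2. By \eqref{long},
\begin{equation}\label{esmall}
\int_0^{T_\nu}e\le CK(\ep T_\nu)^{1/2}\to0.
\end{equation}
By \eqref{moll} with $p=2$,
\begin{equation}\label{berr}
k|\beta_\ep-\beta|+|L_\nu\beta_\ep-\dot\beta|\le C(K^{-1}+\ep^{1/2})\,e.
\end{equation}

\emph{Step 2: differential inequalities.} For the upper signs, put
\[
q_1=\varrho-\rho,\qquad q_2=b-\beta_\ep,\qquad q_3=-b-\beta_\ep.
\]
For the lower signs, put $q_1=\rho-\varrho$ and $q_2=\beta_\ep-b$. Let $N=\max_i(q_i)_+$, $\mu_1=0$ and $\mu_2=\mu_3=\nu$. We claim that
\begin{equation}\label{qi}
L_{\mu_i}q_i\le CkN\quad\text{on }\{q_i>0\},
\end{equation}
if $K$ is large, depending on $\beta_*$, and $\nu$ is small. Indeed,
\begin{gather*}
\dot q_1=-q_1u_x\pm\varrho(u_x-\omega)-\varrho e,\\
L_\nu q_2=\mp(b-\beta)u_x\mp\beta(u_x-\omega)-\beta e\mp(L_\nu\beta_\ep-\dot\beta),\\
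\lambda(u_x-\omega)=P(\rho)-P(\varrho)+\tfrac12(b^2-\beta^2).
\end{gather*}
On $\{q_1>0\}$ we have $\pm(P(\rho)-P(\varrho))\le0$ and $\pm(b^2-\beta^2)\le C(N+|\beta_\ep-\beta|)$. For the lower sign the last inequality uses $\beta^2-b^2\le2\beta(\beta-b)$. On $\{q_2>0\}$ we have $|b-\beta|\le N+|\beta_\ep-\beta|$ and $\mp(P(\rho)-P(\varrho))\le CN$. In both cases the errors in \eqref{berr} are absorbed by $-\varrho e$ or $-\beta e$. The function $q_3$ is treated like $q_2$, with $-b$ in place of $b$. This proves \eqref{qi}.

\emph{Step 3: localization.} Let $Y(\cdot,t)$ be the inverse of $X(\cdot,t)$. Then $\dot Y=0$ and $0<Y_x\le C$. By \eqref{moll} with $p=\infty$,
\[
|Y_\ep-Y|\le C\ep,\qquad|\partial_xY_\ep|\le C,\qquad|L_{\mu_i}Y_\ep|\le C\ep k.
\]
So the function
\[
\Phi=C_2\exp\Big(\Lambda\int_0^tk-\frac\ell\ep\Big)\cosh\frac{Y_\ep-y_\nu}\ep
\]
satisfies $L_{\mu_i}\Phi\ge(\Lambda-C)k\Phi$. The $q_i$ are bounded. Hence, for large $C_2$, we have $q_i\le\Phi$ wherever $|Y-y_\nu|\ge\ell$, and in particular at the walls. At $t=0$ we also have $q_i\le0$ for $|x-y_\nu|\le\ell$ and small $\nu$, since the data are continuous and $\ell\to0$.

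Let $n(t)=\max_i\sup_x(q_i-\Phi)_+$, so that $N\le\Phi+n$. For large $\Lambda$, \eqref{qi} gives $L_{\mu_i}(q_i-\Phi)\le Ckn$ on $\{q_i>\Phi\}$. By (MP) and Gronwall's inequality, $n=0$. On the path of $y_\nu$ we thus have
\[
q_i\le\Phi\le C\exp\big(C\Lambda(1+T_\nu)-C_1T_\nu\big)\to0,
\]
provided $C_1>C\Lambda$. This choice does not depend on $\eta$ or $y_*$.

On this path the upper barrier gives $|b|/\rho\le\theta+o(1)$. The lower barrier, when it is used, gives $b/\rho\ge\theta-o(1)$ with its own $\theta$. Since $h=\rho_0b/\rho$, the lemma follows from \eqref{esmall} by letting $\nu\to0$ and then $\eta\to0$.
\end{proof}

Let $J_\infty$ be the solution of \eqref{steady} with $\pi=\Pi_\infty$, and let $X_\infty(y)=\int_0^yJ_\infty$. Define the continuous steady state $(\rho_\infty,b_\infty)$ by $(\rho_\infty,b_\infty)\circ X_\infty=(\rho_0,b_0)/J_\infty$.

\begin{lem}\label{L53}
Let $t_\nu\le T_\nu$ and $t_\nu\to\infty$. Then $(\rho,u,b)(\cdot,t_\nu)-(\rho_\infty,0,b_\infty)\to0$ uniformly on $X(I_\nu,t_\nu)$. Also, $(\rho^0,u^0,b^0)(\cdot,t)\to(\rho_\infty,0,b_\infty)$ uniformly on $[0,1]$ as $t\to\infty$.
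\end{lem}

\begin{proof}
By Lemma \ref{L51}, the complement of $X(I_\nu,t)$ has length $o(1)$. It therefore contributes $o(1)$ to $\cE$ and to $m$, and $\int_{I_\nu}J\,dy=1-o(1)$. Put
\[
\cW(y,J)=\frac{P(\rho_0)J^{1-\gamma}}{\gamma-1}+\frac{b_0^2}{2J},\qquad\cE_\infty=\int_0^1\cW(y,J_\infty)\,dy.
\]
Then $-\cW_J$ is the left side of \eqref{steady}, and $\cW_{JJ}\ge c$ for $J$ in a compact subset of $(0,\infty)$. By Lemma \ref{L52}, $\Pi=-\cW_J(y,J)+o(1)$ on $I_\nu$.

By \eqref{energy} and \eqref{unif}, there is a time $s_\nu\le t_\nu/2$ at which $\|u_x\|^2+\|F_x\|^2\le C/t_\nu$. At this time $\Pi=\lambda u_x-F$ differs from its mean $\pi_\nu\in[m_0,C]$ by $o(1)$ in $L^2$. Hence $\|J-J_{\pi_\nu}\|_{L^2(I_\nu)}\to0$. It follows that $\int_0^1J_{\pi_\nu}\to1$. So $\pi_\nu\to\Pi_\infty$ and $\cE(s_\nu)\to\cE_\infty$.

For $s_\nu\le t\le t_\nu$ we use \eqref{energy} and expand $\cW$ about $J_\infty$. The linear term is $-\Pi_\infty\int_{I_\nu}(J-J_\infty)=o(1)$. Thus
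\[
\cE_\infty+o(1)\ge\cE(t)\ge\cE_\infty+\tfrac12\|\rho^{1/2}u\|^2+c\|J-J_\infty\|^2_{L^2(I_\nu)}-o(1).
\]
Uniformly on this time interval, we conclude that $\Psi\to0$, $m\to\Pi_\infty$ and $X\to X_\infty$. Also $\|u\|_\infty\to0$, because $\|u_x\|\le C$ and $\rho\ge c$ outside a set of length $o(1)$. The equality in \eqref{Jhat} now reads
\[
\lambda(\log\hat J)_t=\cW_J(y,J_\infty)-\cW_J(y,\hat J)+o(1)\quad\text{on }I_\nu\times[s_\nu,t_\nu].
\]
Since $\cW_{JJ}\ge c$ and $t_\nu-s_\nu\to\infty$, we get $J(\cdot,t_\nu)-J_\infty\to0$ uniformly on $I_\nu$. The first claim follows from $(\rho,b)=(\rho_0,h)/J$ and $X\to X_\infty$.

For $\nu=0$ we have $h=b_0$, and $J\le C$ by \eqref{Jhat}. The same proof then applies with $[0,1]$ in place of $I_\nu$ (compare \cite{LS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
The hypotheses imply $\ep T_\nu\to0$. By Lemma \ref{L51}, we can choose $C_*$ so that $\Omega_\delta\subset X(I_\nu,t)$ for all $t\le T_\nu$. It suffices to check the convergence on $\Omega_\delta$ along sequences $t_\nu\le T_\nu$ which are bounded or tend to infinity. In the first case we use Theorems \ref{T1} and \ref{T2}, since $\delta/\ep\to\infty$. In the second case both solutions approach $(\rho_\infty,0,b_\infty)$, by Lemma \ref{L53}.
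\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
It suffices to prove the lower bound with $T=\min\{T_\nu,1/\ep\}$. Indeed, since $\delta\to0$, that bound forces $T=T_\nu$ for small $\nu$. By symmetry we may assume that there are constants $\beta_1,\beta_2$ with
\[
\sqrt{2\Pi_\infty}<\beta_1<\beta_2<\liminf_{t\to\infty}b_1(t).
\]
We work on the interval $T/2\le t\le T$. By \eqref{in} and the second part of Lemma \ref{L53}, $(\rho,b)=(\rho_\infty,b_\infty)+o(1)$ on $\overline\Omega_\delta$. Since $\int F=-\int\Pi$, this gives
\begin{equation}\label{Fclose}
\|F+\Pi_\infty\|_\infty\le o(1)+\|F_x\|,\qquad \lambda|u_x|\le o(1)+\|F_x\|\quad\text{on }\Omega_\delta.
\end{equation}
Let $X(t)$ be the path starting at $C_3(\delta+\ep)$. Since $J\ge c$, we can fix $C_3$ so that $X\ge\delta+\ep$. The mass to the left of this path is conserved, and $\rho\ge c$ on $\Omega_\delta$. Hence $X\le C(\delta+\ep)$. Put $\phi=\chi((X(t)-x)/\ep)$.

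Choose a concave $C^2$ function $\zeta$ with $\zeta(s)=s$ for $s\le\beta_1$ and $\zeta'(s)=0$ for $s\ge\beta_2$. Let $H(s)=\zeta(s)-s\zeta'(s)$. Then $H\ge0$, $H=0$ for $s\le\beta_1$, and $H>0$ wherever $\zeta''<0$. At $x=0$ we have $\zeta'(b)=0$ and $\phi_x=0$. So the induction equation gives
\begin{equation}\label{flux}
\frac d{dt}\int\phi\,\zeta(b)=\int\phi\big(H(b)u_x+\nu|\zeta''(b)|b_x^2\big)+\int\zeta(b)(\dot\phi+\nu\phi_{xx})=:A_1+A_2.
\end{equation}

The integrand of $A_2$ is supported in $[X-\ep,X]\subset\overline\Omega_\delta$. On this interval the oscillation of $b$ is $o(1)$, $\int\phi_{xx}=0$, and $|\dot\phi|\le o(1)+C\|F_x\|$ by \eqref{Fclose}. Hence $|A_2|\le\ep(o(1)+C\|F_x\|)$. By \eqref{unif},
\[
\int_{T/2}^T|A_2|\,dt=o(\ep T).
\]

Define $c_0>0$ by $4\lambda c_0=\frac12\beta_1^2-\Pi_\infty$, and call a time good if $\|F_x\|\le\lambda c_0$. At a good time, \eqref{Fclose} gives $u_x\ge c_0$ wherever $b>\beta_1$. Also $b(0,t)\ge\beta_2$ and $b(\delta,t)\le\beta_1$, since $b_\infty^2<2\Pi_\infty$. Therefore
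\[
A_1\ge2\ep\int_0^\delta\sqrt{c_0H(b)|\zeta''(b)|}\,|b_x|\,dx
\ge2\ep\int_{\beta_1}^{\beta_2}\sqrt{c_0H|\zeta''|}\,ds=:c_1\ep,\qquad c_1>0.
\]
By \eqref{unif}, the other times have total measure at most $C$, and the integral of $k$ over them is at most $C$. At these times $A_1\ge-C(\delta+\ep)k$.

Finally, $|\int\phi\,\zeta(b)|\le C(\delta+\ep)$. Integrating \eqref{flux} over $(T/2,T)$, we obtain
\[
\tfrac12c_1\ep T\le C\delta+o(\ep T),
\]
which is the required lower bound. For these data \eqref{out} holds, because $b^0(0,t)\to b_\infty(0)<\beta_1$. So the last assertion of (ii) follows from the lower bound and part (i).
\end{proof}

\end{document}
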